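\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}

\begin{document}

\title{Invertible concordance and looped clovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K16, 57K18}
\keywords{Invertible concordance, ribbon concordance, clovers, knot Floer homology}

\begin{abstract}
Garoufalidis and Levine proved that surgery on a connected clover with a loop and with simple leaves preserves concordance, and Conant and Teichner proved that the concordance can be taken to be ribbon. We show that it can be taken to be both ribbon and invertible, with no condition on forks and with only one simple leaf. If there are two loops, it is inverted by its own reflection. After one tube is added, it is invertible on the other side too. It follows that the full knot Floer complex changes only by unit boxes, and that the converse fails even for ribbon, superslice knots with trivial Alexander polynomial.
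\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Surgery on clovers, or claspers, is due to Goussarov \cite{Gu} and Habiro \cite{H}; our terminology is that of \cite{GGP,GL}. A clover $G$ in the complement of a knot $K\subset S^3$ is a framed unitrivalent graph with a framed circle, called a \emph{leaf}, at each univalent vertex. It determines a framed link, and surgery on this link produces a new knot. Each class of clovers thus generates an equivalence relation, which is given the same name as the class. Throughout, manifolds are smooth and oriented.

A \emph{cap} for a leaf is a spanning disk which induces its framing and whose interior misses $G$. A set of leaves is \emph{simple} if its members have disjoint caps, each meeting $K$ in one point. The number of \emph{loops} of a graph is its first Betti number. The class $\cc^n$ consists of the clovers whose set of leaves is simple and in which every component has a leaf and at least $n$ loops. A \emph{fork} is a trivalent vertex adjacent to two leaves.

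We draw a concordance $C\subset I\times S^3$ from $K$ to $K'$ with $K$ at the bottom, and call it \emph{ribbon} if it has no local maxima. Write $\ov C$ for its reflection, which runs from $K'$ to $K$, and $C_1\cdot C_2$ for $C_2$ stacked on top of $C_1$. Following Sumners \cite{Su}, $C$ is \emph{invertible} if some $C\cdot C'$ is diffeomorphic to the product concordance, and then we write $K\le K'$. Thus $K'$ is \emph{doubly slice} when this holds with $K$ the unknot. It is \emph{superslice} when moreover one can take $C'=\ov C$.

The starting point of this paper is the following result.

\begin{theorem}[{\cite[Theorems 5 and 6]{GL}}]\label{thm.GL}
If $K'$ is obtained from $K$ by surgery on a clover $G$ of class $\cc^1$, then $K$ and $K'$ are concordant. If $G$ has no forks, then $K\le K'$.
\end{theorem}

Levine \cite{Le} had proved an analogue for homology cobordism of $3$-manifolds. Conant and Teichner found the first assertion independently, in a stronger form which also covers links.

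\begin{theorem}[{\cite[Theorem 5]{CT}}]\label{thm.CT}
Surgery on a clover of class $\cc^1$ is realized by a ribbon concordance.
\end{theorem}

For two loops, Kricker \cite{Kr} and Murakami--Ohtsuki \cite{MO} showed that $\cc^2$ implies $S$-equivalence. In the opposite direction there is the following.

\begin{theorem}[{\cite[Theorem 7]{GL}}]\label{thm.conv}
Some doubly slice knots are not $\cc^1$-equivalent to the unknot.
\end{theorem}

The obstruction behind Theorem \ref{thm.conv} is that the Alexander polynomial can only change by factors $1\pm t^k(t-1)^n$ and their conjugates. Two questions remain. Do forks matter in Theorem \ref{thm.GL}? And does $\cc^1$ distinguish any knots which are both concordant and $S$-equivalent?

\subsection{Statement of the results}

Let $\rr^n$ be the class of \emph{rooted} clovers with $n$ loops: every component has at least $n$ loops, and there is a simple set of leaves with one member, the \emph{root}, in each component. The other leaves may be knotted, linked and framed arbitrarily, and forks are allowed. Clearly $\cc^n\subset\rr^n$. Our first result contains Theorems \ref{thm.GL} and \ref{thm.CT}.

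\begin{theorem}\label{thm.inv}
Let $K'$ be obtained from $K$ by surgery on a clover $G$ of class $\rr^1$. There are ribbon concordances $C$ and $C^*$ from $K$ to $K'$ such that $C\cdot\ov{C^*}$ is a product. In particular, $K\le K'$.
\end{theorem}

A second loop gives more.

\begin{theorem}\label{thm.two}
If $G$ is of class $\rr^2$, then $C\cdot\ov C$ is also a product, and the inclusion of the exterior of $K$ in the exterior of $C$ is a homotopy equivalence.
\end{theorem}

Two knots are \emph{doubly concordant} if they become isotopic after a doubly slice knot is added to each.

\begin{corollary}\label{cor}
\begin{enumerate}
\item $\rr^1$-equivalent knots are doubly concordant.
\item The groups of $\rr^2$-equivalent knots have isomorphic quotients by their maximal perfect subgroups. An $\rr^2$-equivalence class contains at most one fibered knot.
\end{enumerate}
\end{corollary}

Since the surgery can change the knot, $C$ need not have a two-sided inverse. The next theorem says that it fails to have one by the least possible amount. To \emph{add a tube} to a surface is to perform an oriented surgery on it along an embedded $3$-dimensional $1$-handle.

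\begin{theorem}\label{thm.tube}
If $G$ is connected, the concordance $C$ of Theorem \ref{thm.inv} can be chosen so that $\ov C\cdot C$ and $I\times K'$ become diffeomorphic, relative to the boundary, after one tube is added to each.
\end{theorem}

This is a strong restriction, and it does not depend on the size of $G$. Let $\F=\Z/2$, and let $\CFK(K)$ be the full knot Floer complex over $\F[U,V]$; see \cite{OS,Z1}. A \emph{unit box} is a free complex on four homogeneous generators with
$$
\bd z_0=0,\qquad \bd z_1=Uz_0,\qquad \bd z_2=Vz_0,\qquad \bd z_3=Vz_1+Uz_2 .
$$

\begin{theorem}\label{thm.box}
If $K'$ is obtained from $K$ by surgery on a clover of class $\rr^1$, then $\CFK(K')$ is bigraded homotopy equivalent to the direct sum of $\CFK(K)$ and finitely many unit boxes.
\end{theorem}

So the knot Floer complex, taken modulo unit boxes, is an invariant of $\rr^1$-equivalence. It lets us answer the second question above.

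\begin{theorem}\label{thm.many}
There are ribbon, superslice knots $J_1,J_2,\dots$ with trivial Alexander polynomial such that, for every knot $K$, the finite sums
$$
K\,\sharp\, m_1J_1\,\sharp\, m_2J_2\,\sharp\cdots\qquad (m_i\ge0)
$$
are pairwise inequivalent under $\rr^1$, and hence under $\cc^1$.
\end{theorem}

All these sums are doubly concordant and $S$-equivalent to $K$. We do not obtain a complete description of $\cc^1$-equivalence.

\begin{remark}
The stevedore knot has Alexander polynomial $(2-t)(2-t^{-1})$, so it passes the test of \cite{GL}. Nevertheless, by Corollary \ref{cor} it is not $\cc^1$-equivalent to the unknot. Indeed, the first homology of its double branched cover is $\Z/9$, while that of a doubly slice knot has the form $A\oplus A$.
\end{remark}

\subsection{Plan of the proof}

Choose one edge of $G$ lying on a cycle, and carry out all the surgeries except the two belonging to that edge. We will see that this does not change the knot, and that the two remaining curves form a Hopf link, each component of which is trivial in the knot complement. Theorems \ref{thm.inv} and \ref{thm.two} follow by viewing one curve as a $1$-handle and the other as a $2$-handle. Theorem \ref{thm.tube} comes from a band move near the root. Theorem \ref{thm.box} is then formal, and Theorem \ref{thm.many} follows by cabling.

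Several ideas are borrowed. Building an invertible concordance from two trivial links is the method of \cite{GL}, and cutting an edge of a cycle is a basic step in \cite{CT}. The five-dimensional argument for Theorem \ref{thm.two} is Mazur's \cite{Ma}. Zemke \cite{Z2} showed that any ribbon concordance makes $\CFK(K)$ a summand of $\CFK(K')$; what is new in Theorem \ref{thm.box} is the complement. Sarkar \cite{Sa} and Juh\'asz--Miller--Zemke \cite{JMZ} used tubes to bound the torsion in such a complement by the number of saddles. Hom--Kang--Park \cite[Proposition 3.6]{HKP} found unit boxes for slice knots of torsion order one, in particular for ribbon knots with one band. We do not know that one saddle always suffices for $C$, and Theorem \ref{thm.tube} takes the place of such a bound.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm.inv}}\label{sub.inv}

The components of $G$, with the caps of their roots, have disjoint neighborhoods and can be treated separately. So assume that $G$ is connected. Let $H$ be a regular neighborhood of the union of $G$ and the cap of its root, and put $\tau=K\cap H$. All constructions take place over the handlebody $H$ and are extended by a product over $S^3-H$. Isotopies and diffeomorphisms are accordingly the identity on, or over, $\bd H$.

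We will use the following standard fact.
\begin{itemize}
\item[(I)] A handlebody is irreducible, and so is the exterior of a collection of proper arcs in it (both embed in $S^3$ with connected boundary). In an irreducible $3$-manifold, two disks with the same boundary are isotopic relative to that boundary.
\end{itemize}

Let $Y$ be a handlebody containing a collection $\tau$ of proper arcs. Call a framed two-component link $a\cup b\subset Y-\tau$ a \emph{Hopf pair} if
\begin{enumerate}
\item each of $a$ and $b$ bounds a disk in $Y-\tau$ inducing its framing, and
\item each of $a$ and $b$ bounds a disk in $Y$ inducing its framing and meeting the other in one point.
\end{enumerate}

Given a Hopf pair, choose a disk $D$ for $a$ as in (1). Push its interior from $1\times Y$ into $I\times Y$ and remove a tubular neighborhood; this amounts to attaching a $1$-handle. Then attach a $2$-handle along $b$. Call the result $W(a,b)$, and put $C(a,b)=(W(a,b),I\times\tau)$. This is a cobordism from $(Y,\tau)$ to the result of surgery on $a\cup b$. By (I), its diffeomorphism type does not depend on $D$.

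Let $L$ be the framed link of $G$. Each edge contributes two components of $L$, one at each of its ends. We call them \emph{partners} and denote them by $x$ and $\bar x$. The component at a univalent vertex is the leaf itself.

\begin{lemma}\label{lem.pair}
Let $a,b$ be the components of an edge $e$ lying on a cycle of $G$, and let $Y$ be obtained from $H$ by surgery on $L-(a\cup b)$. Then $(Y,\tau)\cong(H,\tau)$, and $a\cup b$ is a Hopf pair in $(Y,\tau)$. The disks in \textup{(1)} can be taken in the part of $Y$ which comes from a thin neighborhood of $G$.
\end{lemma}

\begin{lemma}\label{lem.ribbon}
For every Hopf pair, $C(a,b)$ is a ribbon concordance. More precisely, let $\Delta$ be a disk for $a$ as in \textup{(2)}, and let $\tau^0$ be a collection of arcs missing $\Delta\cup b$. Suppose that $\tau$ is obtained by pushing $\tau^0$ across disjoint disks $E_1,\dots,E_m\subset Y-a$, where each $E_i$ meets $\tau^0$ in an arc of $\bd E_i$ and meets $b$ in one interior point. Then $C(a,b)$ is diffeomorphic to a concordance in $I\times Y$ made of $m$ births followed by $m$ saddles.
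\end{lemma}

Granting the two lemmas, put $C=C(a,b)$ and $C^*=C(b,a)$. Both are ribbon concordances from $K$ to $K'$. Place $a\cup b$ in the middle level of $[0,2]\times Y$. Take disks $D_a,D_b\subset Y-\tau$ as in (1), and push the interior of $D_a$ down and that of $D_b$ up. They are now disjoint from each other and from $[0,2]\times\tau$. Writing $\nu$ for a tubular neighborhood, we can split $[0,2]\times Y$ into the two pieces
$$
\bigl([0,1]\times Y-\nu D_a\bigr)\cup\nu D_b
\qquad\text{and}\qquad
\bigl([1,2]\times Y-\nu D_b\bigr)\cup\nu D_a .
$$
The first is $W(a,b)$, and the second is $W(b,a)$ upside down. Hence $C\cdot\ov{C^*}$ is the product. \qed

\begin{proof}[Proof of Lemma \ref{lem.pair}]
In $L$, partners clasp once, and the three components at a trivalent vertex form Borromean rings. We need two familiar properties; see \cite[Section 2]{H} and \cite[Section 2]{GGP}.
\begin{itemize}
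\item[(B)] Delete one of the three components at a trivalent vertex. Then either of the other two, say $x$, bounds a disk near $G$ which induces its framing and meets the remaining link only in one point of $\bar x$. If $\bar x$ has been deleted too, the disk misses the remaining link.
\item[(E)] Suppose that $x$ bounds a disk which induces its framing and whose interior meets the link in just one point, on $\bar x$. Then surgery on $x\cup\bar x$ does not change a regular neighborhood of the union of this disk and $\bar x$, relative to its boundary. So the pair can be \emph{erased}, without affecting anything outside that neighborhood.
\end{itemize}

Call a trivalent vertex \emph{open} if one of its components has been deleted or erased. Suppose that an edge other than $e$ is still present and has an end at an open vertex. By (B) and (E) its two components can be erased, without disturbing $\tau$, $a$ or $b$. This opens its other end, if that end is trivalent. Now $G-e$ is connected, because $e$ lies on a cycle. Therefore, \emph{as soon as one vertex is open, every edge other than $e$ can be erased}.

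We apply this three times. First delete both $a$ and $b$. Everything else is erased, and so $(Y,\tau)\cong(H,\tau)$.

Next delete only $b$. This opens the vertex of $b$, so every edge other than $e$ is erased. By (B), $a$ then bounds a disk near $G$ which induces its framing. Carrying this disk back to $Y$ gives condition (1) for $a$.

Finally keep $a$ and $b$, but forget $\tau$. The cap of the root lets us erase the root and its partner, by (E). This opens a vertex, and again every edge other than $e$ is erased. Now (B) gives condition (2) for $a$. The conditions for $b$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.ribbon}]
We first check that $\tau^0$ and the $E_i$ always exist, after an isotopy of $\tau$ in $Y-(a\cup b)$. By (I), an ambient isotopy of $Y$ fixing $a$ takes $D$ to $\Delta$. It moves $\tau$, within $Y-a$, to some $\tau^0$ disjoint from $\Delta$. Generically the moving arcs cross $b$ finitely many times. Run this isotopy backwards and, in the usual way, postpone each crossing by dragging a thin finger along. The fingers are the disks $E_i$.

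We may regard $E_i$ as a band ending in a small meridian disk of $b$ which misses $\Delta$. Let $c_i$ be the boundary of this small disk. Pushing across the $E_i$ is an isotopy in $Y-a$. Its trace is isotopic to the births of the $c_i$ followed by saddles along the bands. Consequently $C(a,b)$ is diffeomorphic to the cobordism which starts from $(Y,\tau^0)$ and consists of
\begin{itemize}
\item[(i)] the $1$-handle, formed with some disk for $a$ that misses $\tau^0$;
\item[(ii)] the births of $c_1,\dots,c_m$;
\item[(iii)] the $m$ saddles;
\item[(iv)] the $2$-handle along $b$.
\end{itemize}
By (I), applied to the exterior of $\tau^0$, we may use $\Delta$ in step (i). The small disks miss $\Delta$, so (ii) can be done before (i). The bands miss $b$, so (iii) can be done after (iv).

The two handles are now consecutive. They are attached over a thin neighborhood of $\Delta\cup b$, which misses $\tau^0$ and the $c_i$. Since $b$ meets $\Delta$ once, they cancel over that neighborhood. What remains is $I\times Y$, containing $m$ births followed by $m$ saddles.
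\end{proof}

\begin{remark}\label{rem.local}
The proof is local, so it applies equally to a link in any oriented $3$-manifold. Also, it allows $\tau$ to have several components, so the cap of the root may meet $K$ any number of times. The same is true of the proof of Theorem \ref{thm.two}.
\end{remark}

\subsection{Proof of Theorem \ref{thm.two}}

Again we may assume that $G$ is connected. Keep the notation of Lemma \ref{lem.pair}.

\begin{lemma}\label{lem.homotopy}
If $G$ has at least two loops, then $b$ is freely homotopic in $Y-(\tau\cup a)$ to a meridian of $a$.
\end{lemma}

Granting this, let $X$ be the exterior of $\tau$ in $Y$ and $Z$ the exterior of $C(a,b)$. Then $Z$ is $I\times X$ with a $1$-handle and a $2$-handle attached. By the lemma, the attaching circle of the $2$-handle is homotopic to one which runs once over the $1$-handle. So $X\to Z$ is a homotopy equivalence.

In $Z\times I$ the corresponding attaching circle lies in a $4$-manifold, where homotopic circles are isotopic. Hence the two $5$-dimensional handles cancel, and $Z\times I\cong(I\times X)\times I$ relative to $(0\times X\cup I\times\bd X)\times I$. The rest of the boundary of $Z\times I$ is the double of $Z$ along its top, that is, the exterior of $C\cdot\ov C$. This exterior is therefore diffeomorphic to $I\times X$ relative to its boundary, and $C\cdot\ov C$ is a product. \qed

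\begin{proof}[Proof of Lemma \ref{lem.homotopy}]
Put $\Gamma=\pi_1(Y-(\tau\cup a))$. Say that a component of $L$ is \emph{null} if its meridian is trivial in $\Gamma$. The component $b$ is null, since it has not been removed.

Let $x$ and $y$ be distinct components at one trivalent vertex, with $y$ null. By (B), the framed longitude of $x$ bounds a disk which, apart from points of $y$, meets $L\cup\tau$ only in one point of $\bar x$. Thus
\begin{equation}\label{eq.long}
\text{the longitude of $x$ is conjugate in $\Gamma$ to a meridian of $\bar x$.}
\end{equation}
If $x$ is neither $a$ nor $b$, its longitude is killed by the surgery, and so $\bar x$ is null.

The graph $G-e$ is connected and still has a cycle. So it contains a nonconstant edge path without backtracking which starts and ends at the vertex of $b$: go to a cycle by a shortest route, run around it, and return. Apply the previous paragraph at each step of the path, starting with $y=b$. We find that the component at the far end of each edge traversed is null. At the last step we obtain a null component other than $b$ at the vertex of $b$. Now \eqref{eq.long}, with $x=b$, is the assertion.
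\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to consider a single surgery from $K$ to $K'$. Let $-K$ be the reversed mirror image of $K$. The knot $K\sharp{-K}$ is doubly slice \cite{Su}, and $K\sharp{-K}\le K'\sharp{-K}$ by Theorem \ref{thm.inv}. So $K'\sharp{-K}$ is doubly slice too. Since $K\sharp(K'\sharp{-K})=K'\sharp(K\sharp{-K})$, this proves (1).

For (2), let $X$, $X'$ and $Z$ now be the full exteriors of $K$, $K'$ and $C$, and put $\pi=\pi_1X=\pi_1Z$. Theorem \ref{thm.two} gives $H^*(Z,X;\Z\pi)=0$, so $H_*(Z,X';\Z\pi)=0$ by duality. Hence the cover of $X'$ induced by the universal cover of $Z$ is connected and has trivial first homology. In other words, $\pi_1X'\to\pi$ is onto with perfect kernel. It therefore induces an isomorphism of the quotients by the maximal perfect subgroups, and this isomorphism respects meridians and longitudes.

The commutator subgroup of the group of a fibered knot is free, so that group has no nontrivial perfect subgroup. Two $\rr^2$-equivalent fibered knots thus have isomorphic groups with matching meridians and longitudes. By Waldhausen's theorem \cite{W}, such knots are isotopic.
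\end{proof}

\subsection{Proof of Theorem \ref{thm.tube}}

Here we use that the cap of the root meets $K$ only once. Let $v$ be the trivalent vertex adjacent to the root. If $\beta$ is a band attached to $\tau$, write $\tau_\beta$ for the result of band surgery.

\begin{lemma}\label{lem.band}
The edge $e$ and the labels $a,b$ can be chosen so that the following holds.
\begin{enumerate}
\item If $v$ lies on a cycle, then $C(a,b)$ consists of one birth and one saddle.
\item If not, there are a disk $D\subset Y-\tau$ for $a$ and an oriented band $\beta$ on $\tau$, disjoint from $D\cup b$, with this property: when $W(a,b)$ is formed using $D$, the pair $(W(a,b),I\times\tau_\beta)$ is a product.
\end{enumerate}
\end{lemma}

We first deduce the theorem. If $s$ is a saddle cobordism starting at a knot, then $s\cdot\bar s$ is the product concordance of that knot with one tube added, along the core of the band.

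In case (1), $\ov C\cdot C$ consists of a saddle $s'$ starting at $K'$, the death of a circle, the birth of the same circle, and $\ov{s'}$. A tube joining the death to the birth turns it into $s'\cdot\ov{s'}$, as required. (This is the argument of \cite{Sa,JMZ}.)

In case (2), let $s$ and $s'$ be the saddles along $\beta$ in the bottom and the top of $W=W(a,b)$, starting at $K$ and $K'$ respectively. Since $\beta$ misses $D\cup b$, the saddle can be moved up past both handles. Thus
$$
\bar s\cdot C\;\cong\;(W,I\times\tau_\beta)\cdot\ov{s'}\;\cong\;\ov{s'},
$$
where the last diffeomorphism is taken to be the identity on the top. Doubling along the bottom gives
$$
\ov C\cdot s\cdot\bar s\cdot C\;\cong\; s'\cdot\ov{s'}
$$
relative to the boundary. The left side is $\ov C\cdot C$ with a tube, and the right side is $I\times K'$ with a tube. \qed

\begin{proof}[Proof of Lemma \ref{lem.band}]
Let $x,p,q$ be the components at $v$, where $\bar x$ is the root. Slide $\tau$ over $x$, so that it no longer meets the cap, and erase $x\cup\bar x$ by (E). The effect is that $\tau$ has been band-summed with $x$, and takes the place of $x$ in the Borromean rings at $v$.

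Draw these rings in the usual commutator form. That is, $p$ and $q$ are disjoint round circles, and $x$ is the boundary of a disk with two interlaced bands, one running once around $p$ and the other once around $q$. Cutting the first band turns $x$ into two meridians of $q$. So we have the following, and likewise with $p$ and $q$ interchanged.
\begin{itemize}
\item[(a)] The curve $p$ bounds a disk $P$, inducing its framing, which meets the remaining link in one point of $\bar p$ and meets $\tau$ in two points of opposite sign.
\item[(b)] The arc $\tau$ can be pushed off $P$ across a disk $E$ which meets the remaining link in just one point, on $q$.
\end{itemize}
The disk $E$ is the first band together with the meridian disk of $q$ at one of its ends.

Suppose that $v$ lies on a cycle. Then so do the edges of $p$ and $q$. Let $e$ be the edge of $q$, with $b=q$ and $a=\bar q$. Let $\tau^0$ be the result of the push in (b). By Lemma \ref{lem.ribbon}, it is enough to find a disk $\Delta\subset Y-\tau^0$ for $a$ which meets $b$ once.

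If $e$ has both ends at $v$, then $a=p$ and we take $\Delta=P$. Otherwise, use $P$ to erase $p\cup\bar p$ in the complement of $\tau^0$. This opens the vertex of $\bar p$. The graph obtained from $G$ by removing the root, the vertex $v$ and its three edges is connected, since $v$ lies on a cycle. So all of its edges can be erased, as in Lemma \ref{lem.pair}, without disturbing $\tau^0$. The vertex of $a$ is now open, and (B) supplies $\Delta$. This proves (1).

Now suppose that $v$ lies on no cycle. Then the edges of $p$ and $q$ both separate $G$, and there is a cycle beyond one of them, say that of $p$. Let $e$ be an edge of this cycle. The edge of $p$ and everything beyond it form a connected clover $G_1$, if we regard $p$ as a leaf. By (a), $P$ is a cap for this leaf. Let $L_1\subset L$ be the link of $G_1$.

Join the two points of $P\cap\tau$ by an arc in $P$ which avoids $\bar p$. Thicken the arc, normally to $P$, to a band $\beta$. This band is oriented because the two points have opposite signs. Note that $\tau\cup\beta$ misses $G_1$, and that $\tau_\beta$ misses $G_1\cup P$.

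Let $N$ be a regular neighborhood of $G_1\cup P$, thin enough to miss $\tau_\beta$ and the surgery curves outside $L_1$. Let $N'\subset Y$ be obtained from $N$ by surgery on $L_1-(a\cup b)$. Apply Lemma \ref{lem.pair} to $G_1\subset N$, as Remark \ref{rem.local} permits. We find that $N'$ is a handlebody in which $a$ bounds two disks:
\begin{itemize}
\item a disk $D$ which, like $b$, lies in the part coming from a thin neighborhood of $G_1$, and so misses $\tau\cup\beta$;
\item a disk $\Delta$ which meets $b$ once.
\end{itemize}
By (I), $D$ is isotopic to $\Delta$ within $N'$. Hence the two handles of $W(a,b)$ cancel over $N'$. Since $N'$ misses $\tau_\beta$, this proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm.box}}

The complex $\CFK(K)$ is finitely generated, free and bigraded over $R=\F[U,V]$. We recall two facts about cobordisms of knots with basepoints $w,z$, decorated by a division of the surface into a $w$-region and a $z$-region.
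\begin{itemize}
\item[(F1)] A decorated cobordism induces an $R$-linear chain map, whose homotopy class is invariant under diffeomorphisms relative to the boundary. These maps respect composition, and the product induces the identity. A concordance decorated by two arcs running from bottom to top preserves the bigrading. See \cite{Z1,Z2}.
\item[(F2)] Adding a tube with both feet in the $w$-region multiplies the map by $U$, up to homotopy. For the $z$-region the factor is $V$. See \cite[Lemma 5.3]{JZ}, or \cite[Lemma 3.1]{JMZ} and the paragraph following it.
\end{itemize}
We also need an algebraic lemma.

\begin{lemma}\label{lem.box}
Let $A$ be a finitely generated, free, bigraded complex over $R$. If $U\cdot\id_A$ and $V\cdot\id_A$ are null-homotopic, then $A$ is homotopy equivalent to a finite sum of unit boxes.
\end{lemma}

By induction on the number of components, we may assume that $G$ is connected. Put $w$ and $z$ on $K-\tau$. Decorate each of our cobordisms with two vertical arcs outside $I\times H$, one over each component of $K-\{w,z\}$. One of these arcs may be placed on either side of $\tau$. So the part of the surface over $H$ can be put in the $w$-region or in the $z$-region, as we wish. On an annulus the two decorations are isotopic. Hence $C$, $\ov C$ and $\ov{C^*}$ induce maps $f$, $\bar f$ and $g$ which, up to homotopy, do not depend on the choice.

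Theorem \ref{thm.inv} gives $gf\simeq\id$. Therefore
$$
\CFK(K')\simeq\CFK(K)\oplus A,
$$
where $A$ is the mapping cone of $f$. The projection $\rho$ to $A$ and the inclusion $\sigma$ of $A$ satisfy $\rho f\simeq0$ and $\rho\sigma\simeq\id_A$.

The tubes and the diffeomorphism in Theorem \ref{thm.tube} lie over $H$. Applying (F1) and (F2) with each of the two decorations, we get
$$
Uf\bar f\simeq U\cdot\id,\qquad Vf\bar f\simeq V\cdot\id
$$
on $\CFK(K')$. It follows that $U\cdot\id_A\simeq U\rho\sigma\simeq U\rho f\bar f\sigma\simeq0$, and similarly for $V$. Lemma \ref{lem.box} completes the proof. \qed

\begin{proof}[Proof of Lemma \ref{lem.box}]
Choose homogeneous $R$-linear maps $h,k$ with $\bd h+h\bd=U$ and $\bd k+k\bd=V$. If $\zeta$ is a homogeneous cycle, then
$$
\bd(h\zeta)=U\zeta,\qquad \bd(k\zeta)=V\zeta,\qquad \bd(kh\zeta)=Vh\zeta+Uk\zeta .
$$
So there is a chain map from a unit box to $A$ sending $z_0,z_1,z_2,z_3$ to $\zeta,h\zeta,k\zeta,kh\zeta$. The homology of a unit box is $\F$, generated by $z_0$. The homology of $A$ is finitely generated and is killed by $U$ and $V$, so it is a finite-dimensional vector space. Letting $\zeta$ run through representatives of a homogeneous basis, we obtain a quasi-isomorphism from a finite sum of unit boxes to $A$.

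Its cone $Q$ is finitely generated, free and acyclic. The long exact sequences for multiplication by $U$ and then by $V$ show that $Q/(U,V)$ is acyclic. By cancelling the unit entries of the differential, replace $Q$ by a homotopy equivalent free complex whose differential vanishes modulo $(U,V)$. That complex must have rank zero. So $Q$ is contractible, and the quasi-isomorphism is a homotopy equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm.many}}

Let $T_n$ denote the complex $\F[U]\xrightarrow{\,U^n\,}\F[U]$. Ignoring gradings, for every knot $K$ we have
$$
\CFK(K)/V\;\simeq\;\F[U]\oplus T_{n_1}\oplus\dots\oplus T_{n_j},
$$
where the integers $n_i\ge1$ are determined by the homology. The largest $n_i$ is the \emph{torsion order} $\Ord(K)$ of \cite{JMZ}. For $k\ge2$ put
$$
r_k(K)=1+2\,\#\{i : n_i\ge k\}.
$$
Modulo $V$, a unit box is $T_1\oplus T_1$. By Theorem \ref{thm.box}, each $r_k$ is therefore an invariant of $\rr^1$-equivalence.

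The complex of a connected sum is the tensor product of the complexes of the summands \cite[Theorem 7.1]{OS}. Moreover $T_m\otimes T_n$ is a sum of two copies of $T_{\min(m,n)}$. Hence
$$
r_k(K_1\sharp K_2)=r_k(K_1)\,r_k(K_2).
$$

Let $J$ be the untwisted Whitehead double of a nontrivial ribbon knot. It is nontrivial, it is ribbon, and its Alexander polynomial is $1$. It is also superslice: Gordon and Sumners \cite{GS} proved this for the untwisted double of any slice knot.

The $(p,1)$-cable $J_{p,1}$ again has Alexander polynomial $1$, and it is again ribbon and superslice. To see the last two properties, cable the appropriate concordance from the unknot to $J$. The cable of a ribbon concordance is ribbon, the cable of a product is a product, and the $(p,1)$-cable of the unknot is the unknot.

Hom, Lidman and Park \cite[Proposition 1.3]{HLP} proved that the $(p,q)$-cable of any nontrivial knot, for $p\ge2$, has torsion order at least $p$. So among the knots $J_{p,1}$ we can choose $J_1,J_2,\dots$ with
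$$
2\le\Ord(J_1)<\Ord(J_2)<\cdots .
$$

Suppose that the sums given by sequences $(m_i)$ and $(m_i')$ are $\rr^1$-equivalent. Cancelling $r_k(K)$, we get $\prod_i r_k(J_i)^{m_i-m_i'}=1$ for every $k\ge2$. If the sequences differ, let $i$ be the last index at which they do, and take $k=\Ord(J_i)$. Then $r_k(J_j)=1$ for $j<i$, while $r_k(J_i)>1$. This is a contradiction. \qed

\begin{remark}
Theorems \ref{thm.tube} and \ref{thm.box} really need a simple root, although by Remark \ref{rem.local} Theorem \ref{thm.inv} does not. Let a nontrivial knot $K'$ be obtained from the unknot by surgery on a connected clover of class $\cc^1$; the wheels in \cite[Section 2.4]{GL} provide examples. Replace the unknot by a thin $(p,1)$-cable, with $p\ge2$. This is still the unknot, but it meets each cap $p$ times. Surgery now gives a $p$-strand cable of $K'$, which has torsion order at least $p$. Its complex is therefore not the sum of $R$ and unit boxes.
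\end{remark}

\begin{remark}
Part of the argument needs no root at all. Let $G$ be a connected clover with a loop in an oriented $3$-manifold $M$. The first two steps in the proof of Lemma \ref{lem.pair} still apply, and so does the splitting of $[0,2]\times Y$ in Section \ref{sub.inv}. Hence the surgered manifold embeds in $I\times M$, separating the two ends; compare the homology cobordism of \cite{Le}. In particular, every homology sphere obtained from $S^3$ by such a surgery embeds smoothly in $S^4$.
\end{remark}

\begin{thebibliography}{GGP}

\bibitem[CT]{CT} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology 43 (2004), 119--156; arXiv:math/0012118.

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov and M. Polyak, \emph{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. 5 (2001), 75--108.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Concordance and 1-loop clovers}, Algebr. Geom. Topol. 1 (2001), 687--697.

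\bibitem[GS]{GS} C. McA. Gordon and D. W. Sumners, \emph{Knotted ball pairs whose product with an interval is unknotted}, Math. Ann. 217 (1975), 47--52.

\bibitem[Gu]{Gu} M. Goussarov, \emph{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 517--522.

\bibitem[H]{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.

\bibitem[HKP]{HKP} J. Hom, S. Kang and J. Park, \emph{Ribbon knots, cabling, and handle decompositions}, Math. Res. Lett. 28 (2021); arXiv:2003.02832.

\bibitem[HLP]{HLP} J. Hom, T. Lidman and J. Park, \emph{Unknotting number and cabling}, arXiv:2206.04196.

\bibitem[JMZ]{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. 13 (2020), 1701--1724.

\bibitem[JZ]{JZ} A. Juh\'asz and I. Zemke, \emph{Stabilization distance bounds from link Floer homology}, J. Topol. 17 (2024); arXiv:1810.09158.

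\bibitem[Kr]{Kr} A. Kricker, \emph{Covering spaces over claspered knots}, arXiv:math/9901029.

\bibitem[Le]{Le} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 1 (2001), 243--270.

\bibitem[Ma]{Ma} B. Mazur, \emph{A note on some contractible 4-manifolds}, Ann. of Math. 73 (1961), 221--228.

\bibitem[MO]{MO} H. Murakami and T. Ohtsuki, \emph{Finite type invariants of knots via their Seifert matrices}, Asian J. Math. 5 (2001), 379--386.

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem[Sa]{Sa} S. Sarkar, \emph{Ribbon distance and Khovanov homology}, Algebr. Geom. Topol. 20 (2020); arXiv:1903.11095.

\bibitem[Su]{Su} D. W. Sumners, \emph{Invertible knot cobordisms}, Comment. Math. Helv. 46 (1971), 240--256.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

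\bibitem[Z1]{Z1} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019), 94--220.

\bibitem[Z2]{Z2} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. 190 (2019), 931--947.

\end{thebibliography}

\end{document}
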